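# Sweeping and the value distribution of Brody curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Da Costa and Duval that a Brody curve in $P^1(\mathbf C)$ satisfies $T=N_a+O(r)$ for every $a$. The same method proves their two theorems in $P^n(\mathbf C)$, and improves the error term of their second main theorem from $o(r^2)$ to $O(r^2/\log r)$.

## 0. Introduction

This note gives simpler proofs of the results of Da Costa and Duval [5] on Brody curves. These are the nonconstant holomorphic maps $f:\mathbf C\to P^n(\mathbf C)$ whose derivative is bounded for the Fubini–Study metric. They arise, through Brody's lemma, when a non-normal family of discs is rescaled.

First take $n=1$. Write $D_t$ for the disc $(|z|<t)$ and $\omega$ for the Fubini–Study form of mass 1. The characteristic of $f$ and the counting function of a point $a$ are
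$$T(r)=\int_0^r\Big(\int_{D_t}f^*\omega\Big)\frac{dt}t,\qquad N_a(r)=\int_1^r\operatorname{card}(f^{-1}(a)\cap D_t)\,\frac{dt}t,$$
with preimages counted according to multiplicity. Every Brody curve has $T=O(r^2)$. Clunie and Hayman [4] found that $T=O(r)$ as soon as a value is omitted. The main theorem of [5] is the quantitative form of this fact.

**Theorem 1.** *If $f$ is a Brody curve in $P^1(\mathbf C)$, then $T-N_a=O(r)$ for each point $a$.*

The proof below gives an explicit bound. If $|f'|\le L(1+|f|^2)$ and $|f|\le1$ somewhere in $D_r$, then the mean of $\log^+|f|$ on $\partial D_r$ is at most $20Lr$.

When the order $\limsup\frac{\log T}{\log r}$ exceeds 1, the ratio $T/r$ is unbounded. This gives the following statement on the defects $\delta_a=\liminf(1-N_a/T)$.

**Corollary.** *All the defects of a Brody curve of order $>1$ in $P^1(\mathbf C)$ vanish.*

In $P^n(\mathbf C)$ points are replaced by hyperplanes $H$ not containing the curve, and $T$, $N_H$, $\delta_H$ are defined in the same way. Eremenko [6] extended the theorem of Clunie and Hayman to curves omitting $n$ hyperplanes in general position (see also [2]). Its quantitative form is again due to Da Costa and Duval.

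**Theorem 2.** *Let $H,H_1,\dots,H_{n-1}$ be hyperplanes of $P^n(\mathbf C)$ in general position. If a Brody curve omits $H_1,\dots,H_{n-1}$ and does not lie in $H$, then $T-N_H=O(r)$.*

For arbitrary Brody curves they proved the next inequality with error $o(r^2)$. They expected $O(r)$, a question which we do not settle.

**Theorem 3.** *Let $H_1,\dots,H_q$ be hyperplanes of $P^n(\mathbf C)$ in general position. A Brody curve lying in none of them satisfies*
$$(q-n+1)\,T\le\sum N_{H_i}+O(r^2/\log r).$$

Dividing by $T$ gives their defect relation, under a slightly weaker growth assumption.

**Corollary.** *If moreover $\limsup T\log r/r^2=\infty$, then $\sum\delta_{H_i}\le n-1$.*

The preimages of the target rule out pointwise estimates. In [5] this is overcome by estimating superharmonic functions on circular arcs, using Green potentials, and summing with a covering lemma. Theorem 2 requires two further lemmas on arcs. Theorem 3 uses rescaled limits, Grishin's lemma and Øksendal's theorem on harmonic measure. The later extensions [8] and [7] build on the same arguments.

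We remove the preimages at the outset, by sweeping them out of $D_r$ without changing the values on $\partial D_r$. Harnack's inequality then gives a pointwise gradient bound, and an integration by parts finishes the proof. None of the tools just listed is needed.

Several ingredients are borrowed. The use of a maximal disc, together with Lemma 1, is Eremenko's [6]. Removing coordinates one at a time in Theorem 2, and examining $n$ hyperplanes at a time in Theorem 3, are ideas of [5]. Lemma 3 is standard in the theory of the obstacle problem (see [3]). The Proposition in 1b) resembles an estimate of Alt and Caffarelli for minimizers of a free boundary problem [1]. We prove all of these from classical potential theory, for which we refer to [9].

## 1. Theorems 1 and 2

### a) Potential lemmas

We write $D(z,\rho)$ for the disc of centre $z$ and radius $\rho$, $\oint_r$ for the mean on $\partial D_r$, and $G=\log^+(r/|z|)$. If $h$ is subharmonic on $D_r$ and continuous on its closure, Jensen's formula reads
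$$\oint_rh=h(0)+\frac1{2\pi}\int_{D_r} G\,\Delta h.\tag{1}$$

We will replace $G$ by the test functions
$$G_\sigma=\log^+(r/\sigma),$$
where $\sigma$ is $A$-Lipschitz and $\sigma\ge|z|+\epsilon$ for some $\epsilon>0$. The function $G_\sigma$ is Lipschitz, has compact support in $D_r$, and is positive exactly on $(\sigma<r)$. Since $|\nabla G_\sigma|\le A/|z|$,
$$\int|\nabla G_\sigma|\le2\pi Ar.\tag{2}$$

Theorem 1 needs only the following two elementary lemmas.

**Lemma 1.** *Let $h\ge0$ be harmonic on $D(z,\rho)$. Then $|\nabla h(z)|\le2h(z)/\rho$. If $h(x)\le(K+o(1))|x-y|$ as $x$ tends to some boundary point $y$, then $h(z)\le2K\rho$.*

*Proof.* Harnack's inequality gives $h(x)\ge\frac{\rho-t}{\rho+t}h(z)$ for $|x-z|=t$. Let $t\to0$ for the first assertion. Let $x\to y$ along the radius for the second. ∎

**Lemma 2.** *Let $\psi\ge0$ be Lipschitz with compact support. Let $h$ be subharmonic and locally $K$-Lipschitz on $(\psi>0)$. Then $\int_{(\psi>0)}\psi\,\Delta h\le K\int|\nabla\psi|$.*

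*Proof.* The function $\psi_\eta=(\psi-\eta)^+$ has compact support in $(\psi>0)$ for $\eta>0$. Hence $\int\psi_\eta\Delta h=-\int\nabla\psi_\eta\cdot\nabla h\le K\int|\nabla\psi|$. Let $\eta\to0$. ∎

In higher dimension the sweeping is done below an obstacle.

**Lemma 3.** *Let $u$ be smooth on $\mathbf C$ with $0\le\Delta u\le M$. Let $u_0\le u$ be subharmonic on $\mathbf C$, and finite and continuous near $\partial D_r$. Put $w=u-u_0$. There is a function $h$, continuous on $\overline{D_r}$ and $C^1$ on $D_r$, such that*

*(i) $0\le h\le w$, and $h=w$ on $\partial D_r$;*

*(ii) $0\le\Delta h\le\Delta u$, and $u-h$ is harmonic on $D_r\cap(h>0)$;*

*(iii) $|\nabla h(z)|\le2h(z)/\rho+2M\rho$ whenever $0<\rho<r-|z|$.*

*Proof.* Let $P$ be the Poisson integral of $u_0$ on $D_r$. Let $s$ be the supremum of the subharmonic minorants of $\min(u,P)$. Its upper regularization is again such a minorant, so $s$ is subharmonic. Since $u_0\le s\le\min(u,P)$, the function $h=u-s$ satisfies (i), and takes its boundary values continuously.

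Each point of $(s<u)$ is the centre of a closed disc on which $s<c<u$ for some constant $c$. The Poisson modification of $s$ on this disc is still a minorant of $\min(u,P)$, so it equals $s$. Thus $s$ is harmonic on $(s<u)$, and $s=u$ on the support of $\Delta s$.

A subharmonic function whose restriction to the support of its Laplacian is finite and continuous is itself continuous. This is the classical continuity principle ([9], Theorem 3.1.3, applied locally). So $h$ is continuous. It is nonnegative and subharmonic where it is positive, hence subharmonic. As $\Delta h=\Delta u-\Delta s\le\Delta u$, we get (ii). Having a bounded Laplacian, $h$ is $C^1$.

On $D(z,\rho)$ write $h=Q-p$, where $Q\ge0$ is the Poisson integral of $h$ and $p$ is the Green potential of $\frac1{2\pi}\Delta h$. At $z$, the Green function with pole $y$ has value $\log(\rho/|y-z|)$ and gradient of norm at most $1/|y-z|$. Hence $p(z)\le M\rho^2/4$ and $|\nabla p(z)|\le M\rho$. Lemma 1 applied to $Q$ gives (iii). ∎

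### b) Theorem 1

**Proposition.** *Let $v:\mathbf C\to[0,+\infty]$ be continuous, and superharmonic on $(v>0)$. Suppose that $v(x)\le(K+o(1))|x-y|$ as $x\to y$, for every zero $y$ of $v$. If $v$ has a zero in $D_r$, then $\oint_rv\le10Kr$.*

*Proof.* Replacing $v$ by $\min(v,j)$ and letting $j\to\infty$, we may assume $v$ bounded. Put $Z=(v=0)$ and let $d(z)$ be the distance from $z$ to $Z$.

*Sweeping.* Let $h$ be the Perron solution of the Dirichlet problem on $D_r\setminus Z$ with boundary data $v$, extended by $v$ to the rest of $\overline{D_r}$. The maximum principle gives $0\le h\le v$. So $h$ is continuous at the points of $Z$. It is also continuous at the other points of $\partial D_r$, which are regular. Being nonnegative, zero on $Z$ and harmonic elsewhere, $h$ is subharmonic on $D_r$, and $\Delta h$ is carried by $Z$.

*Gradient bound.* Let $E=(|z|+d<r)$. For $z\in E\setminus Z$, the disc $D(z,d(z))$ lies in $D_r\setminus Z$ and its boundary meets $Z$. Since $h\le v$, Lemma 1 gives
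$$h(z)\le2K\,d(z),\qquad|\nabla h(z)|\le4K.$$
As $h$ is continuous and vanishes on $Z$, it is locally $4K$-Lipschitz on $E$. Also $0\in E$, so $h(0)\le2Kr$.

*Integration by parts.* Take $\sigma=|z|+d+\epsilon$. It is 2-Lipschitz and $(G_\sigma>0)\subset E$, so Lemma 2 and (2) give
$$\int G_\sigma\,\Delta h\le16\pi Kr.$$
On $Z$, which carries $\Delta h$, the function $G_\sigma$ increases to $G$ as $\epsilon\to0$. Therefore (1) yields $\oint_rv=\oint_rh\le2Kr+8Kr$. ∎

To deduce Theorem 1, rotate the sphere so that $a=\infty$. Then $f$ is a meromorphic function with $|f'|\le L(1+|f|^2)$. Put $v=\log^+|f|$. The first main theorem gives $T-N_a=\oint_rv+O(1)$.

The function $v$ is superharmonic where it is positive. It has a zero, by Liouville's theorem applied to $1/f$. Where $|f|=1$ we have $|\nabla\log|f||=|f'|\le2L$. The Proposition therefore applies with $K=2L$, and $0\le\oint_rv\le20Lr$ for all large $r$. ∎

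### c) Theorem 2

From now on, constants are independent of $r$. Lift $f$ to a holomorphic map $F:\mathbf C\to\mathbf C^{n+1}\setminus\{0\}$ and put $u=\log\|F\|$. Then $T=\frac1{2\pi}\int G\,\Delta u$, and the Brody condition gives $0\le\Delta u\le M$.

For a hyperplane $H=(l=0)$ not containing the curve, with $\|l\|=1$, put
$$w_H=u-\log|l\circ F|\ge0.$$
The first main theorem reads $T-N_H=\oint_rw_H+O(1)$. Since $T$ and $N_H$ are continuous, it is enough to consider radii $r>1$ for which $\partial D_r$ misses $f^{-1}(H)$. Let $h$ be the function given by Lemma 3 for $w=w_H$. Then $0\le h(0)\le\oint_1h\le\oint_1w_H$, so (1) gives
$$T-N_H=\frac1{2\pi}\int G\,\Delta h+O(1).\tag{3}$$
The integral is nonnegative. We must show that it is $O(r)$ under the hypotheses of Theorem 2.

Choose a hyperplane $H_n$, not containing the curve, such that $H,H_1,\dots,H_n$ are in general position. On $D_r$ define
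$$g_0=h,\qquad g_i=w_{H_i}\quad(1\le i\le n),\qquad m_k=\min(g_0,\dots,g_k).$$
Each $g_i$ is $C^1$ where it is finite, and only $g_n$ can be infinite.

For $1\le k\le n$ let $U_k$ be the open subset $(g_k<m_{k-1})$ of $D_r$. On $U_k$ we have $h>0$ and $g_k<\infty$. By (ii), and because $H_1,\dots,H_{n-1}$ are omitted,
$$u-g_0,\ \dots,\ u-g_k\quad\text{are harmonic on }U_k.\tag{4}$$

Let $d_k$ be the distance to $\mathbf C\setminus U_k$, and put
$$\sigma_n=|z|+1,\qquad\sigma_{k-1}=\sigma_k+2^{n-k}d_k,\qquad E_k=(\sigma_k<r).$$
Then $\sigma_k$ is $2^{n-k}$-Lipschitz. Consequently, if $z\in E_{k-1}$, the closed disc of centre $z$ and radius $d_k(z)$ lies in $E_k$. We prove the following by descending induction on $k$.

$(P_k)$ *There is a constant $K_k$ such that $|\nabla g_i(z)|\le K_k$ whenever $z\in E_k$, $i\le k$ and $g_i(z)=m_k(z)$.*

Consider $k=n$. By general position, $m_n\le\min(w_H,w_{H_1},\dots,w_{H_n})$ is bounded. So $g_i(z)$ is bounded. If $i=0$, apply (iii) with $\rho=1$. If $i\ge1$, then $f(z)$ lies in a fixed compact subset of $P^n(\mathbf C)\setminus H_i$. As $g_i$ is the composition of $f$ with a smooth function on $P^n(\mathbf C)\setminus H_i$, the Brody condition bounds $\nabla g_i(z)$.

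Now assume $(P_k)$ with $k\ge1$. Let $z\in E_{k-1}$ and $i<k$ satisfy $g_i(z)=m_{k-1}(z)$. If $z\notin U_k$, then $g_i(z)=m_k(z)$ and $(P_k)$ applies directly.

If $z\in U_k$, put $\rho=d_k(z)$ and take $y\in\partial U_k$ with $|y-z|=\rho$. Then $y\in E_k$, and $g_j(y)=g_k(y)=m_k(y)$ for some $j<k$. So $|\nabla(g_j-g_k)(y)|\le2K_k$. By (4), both $g_j-g_k$ and $g_i-g_k$ are positive and harmonic on $D(z,\rho)$. Lemma 1 gives first
$$(g_i-g_k)(z)\le(g_j-g_k)(z)\le4K_k\,\rho,$$
and then $|\nabla(g_i-g_k)(z)|\le8K_k$. Since $|\nabla g_k(z)|\le K_k$, we obtain $(P_{k-1})$ with $K_{k-1}=9K_k$.

It remains to integrate $\Delta h$ against each of the nonnegative terms in
$$G=(G-G_{\sigma_n})+\sum_{k=1}^n(G_{\sigma_k}-G_{\sigma_{k-1}})+G_{\sigma_0}.$$

- The first term is at most $1/|z|$, so it contributes at most $2\pi Mr$.
- The term of index $k$ is positive only in $U_k\cap E_k$. There $\Delta h=\Delta u=\Delta g_k$ by (4), and $|\nabla g_k|\le K_k$ by $(P_k)$. It contributes $O(r)$, by Lemma 2 and (2).
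- The last term is positive only in $E_0$, where $|\nabla h|\le K_0$. It contributes $O(r)$ for the same reason.

By (3), $T-N_H=O(r)$. ∎

## 2. Theorem 3

We keep the notation $F$, $u$, $M$, and note that (3) did not require any hyperplane to be omitted. Put $w_i=w_{H_i}$, with $H_i=(l_i=0)$, and let $h_i$ be the function given by Lemma 3 for $w_i$. By (3), we must prove that
$$\sum\int G\,\Delta h_i\le(n-1)\int G\,\Delta u+O(r^2/\log r).\tag{5}$$
We split each integral according to whether $h_i$ exceeds $t=r^{5/4}$. The lower part is handled by a lemma, proved at the end.

**Lemma 4.** *The function $h$ of Lemma 3 satisfies $\int_{(h\le t)}G\,\Delta h=O(r^2/\log r)$, with a constant depending only on $M$.*

For the upper part, let $B$ be the set where at least $n$ of the $w_i$ exceed $t$. We claim that $\int_BG=O(r^{7/4})$.

Fix a set $I$ of $n$ indices. Complete $(l_i)_{i\in I}$ to a basis by a linear form $l$, and put
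$$v=\log^+\frac{|l\circ F|}{\big(\sum_I|l_i\circ F|^2\big)^{1/2}}.$$
Multiplying $l$ by a small constant, we may assume that $v$ has a zero. The function $v$ is continuous with values in $[0,+\infty]$, and superharmonic where it is positive. It is the composition of $f$ with a function on $P^n(\mathbf C)$ which is Lipschitz near its compact zero set. Since $f$ is Brody, the Proposition gives $\oint_sv=O(s)$ as $s\to\infty$. The singularities of $v$ are isolated and logarithmic, so integration in polar coordinates yields $\int Gv=O(r^3)$.

Comparing norms on $\mathbf C^{n+1}$, we have $\min_Iw_i\le v+O(1)$. For large $r$, the set $(\min_Iw_i>t)$ therefore lies in $(v>t/2)$, and the integral of $G$ over it is $O(r^3/t)$. Summing over $I$ proves the claim.

Since $h_i\le w_i$ and $\Delta h_i\le\Delta u\le M$, we get
$$\sum\int_{(h_i>t)}G\,\Delta h_i\le\sum\int_{(w_i>t)}G\,\Delta u\le(n-1)\int G\,\Delta u+qM\int_BG.$$
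Together with the claim and Lemma 4, this proves (5). ∎

*Proof of Lemma 4.* We use the usual logarithmic cut-off. Let $\chi(s)$ equal 1 for $s\le r^{5/4}$, equal 0 for $s\ge r^{3/2}$, and be affine in $\log s$ in between. Thus $|\chi'(s)|\le4/(s\log r)$. Put
$$\sigma=|z|+r^{3/4},\qquad\psi=G_\sigma\,\chi(h).$$

Where $\psi>0$ we have $\sqrt h<r^{3/4}<r-|z|$. Apply (iii) with $\rho=\sqrt{h(z)}$, or with $\rho\to0$ if $h(z)=0$. This gives $|\nabla h|\le C\sqrt h$ on $(\psi>0)$, with $C=2+2M$. Hence
$$\int\psi\,\Delta h=-\int_{(\psi>0)}\nabla\psi\cdot\nabla h\le Cr^{3/4}\int|\nabla G_\sigma|+\frac{4C^2}{\log r}\int G.$$
By (2), and since $\int G=\pi r^2/2$, this is $O(r^2/\log r)$.

On $(h\le t)$ we have $G-\psi=G-G_\sigma\le r^{3/4}/|z|$. The integral of this difference against $\Delta h$ is at most $2\pi Mr^{7/4}$, which completes the proof. ∎

## References

[1] H. W. Alt and L. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. **325** (1981), 105–144.

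[2] M. Barrett and A. Eremenko, *Generalization of a theorem of Clunie and Hayman*, Proc. Amer. Math. Soc. **140** (2012), 1397–1402.

[3] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. **4** (1998), 383–402.

[4] J. Clunie and W. Hayman, *The spherical derivative of integral and meromorphic functions*, Comment. Math. Helv. **40** (1966), 117–148.

[5] B. F. P. Da Costa and J. Duval, *Sur les courbes de Brody dans $P^n(\mathbf C)$*, Math. Ann. **355** (2013), 1593–1600; arXiv:1204.2344.

[6] A. Eremenko, *Brody curves omitting hyperplanes*, Ann. Acad. Sci. Fenn. Math. **35** (2010), 565–570.

[7] D. T. Huynh and Y. Chen, *On the value distribution theory of $J$-holomorphic Brody curves*, arXiv:2611.37427 (2026).

[8] G. Le, *On holomorphic curves into complex projective varieties*, arXiv:2207.06620 (2022).

[9] T. Ransford, *Potential theory in the complex plane*, Cambridge University Press, Cambridge, 1995.
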